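\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\VEV}[1]{\left\langle #1 \right\rangle}

\begin{document}
\begin{titlepage}
\begin{center}
{\large \bf
A solution for the $\mu$ problem with anomalous $U(1)_A$\\
gauge symmetry without matching of charges
}

\vspace{4ex}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{6ex}

\begin{abstract}
A Higgs mass term forbidden by the SUSY zero mechanism can be regenerated
by the shift of a heavy singlet. The known result,
$\mu\sim\lambda^{2h-2z}m$ with $m$ the SUSY breaking scale, requires a
singlet whose charge $z$ matches the Higgs charge $h$, and leaves open
whether the desired vacuum is the global minimum. We show that the vacuum
makes the match by itself if the negatively charged singlets appear only
through their squares. For any number of singlets, a generic
superpotential, small $\lambda$, and soft terms obeying a positivity
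condition, we find the global minimum among the vacua which respect the
SUSY zeros. Either the Higgs field condenses at a high scale, or
$\lambda^{s_++2h}m\lesssim|\mu|\lesssim\lambda m$ and $|B|\lesssim m$,
where $s_+$ is the smallest charge of a singlet that can couple to $H^2$.
Which case occurs is decided by inequalities among the charges, not by
$O(1)$ coefficients. One fixed singlet sector can serve a whole range of
$h$. For random singlet charges, the power of $\lambda$ in $\mu$ has a
geometric distribution which is independent of $h$.
\end{abstract}
\end{titlepage}

In supersymmetric (SUSY) grand unified theories (GUTs) with anomalous
$U(1)_A$ gauge symmetry, doublet-triplet splitting can be obtained even
though every allowed interaction is present \cite{gut,gut2}. The Higgs
field $H$ has a negative charge $h$, so holomorphy forbids its mass term
(the SUSY zero mechanism). The Giudice-Masiero term \cite{giudice} then
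gives only $\mu\sim\lambda^{|2h|}m$ \cite{nir}, where $\lambda\sim0.2$ and
$m$ is the SUSY breaking scale. Maekawa \cite{maekawa} showed that a larger
$\mu$ follows from two singlets $S$ and $Z$ with positive and negative
charges. SUSY breaking shifts the vacuum expectation value (VEV) of $S$, and
\begin{equation}
\mu\sim\lambda^{2h-2z}m .
\label{old}
\end{equation}
This solution has been adopted in later models \cite{gut2,ishiduki}. It has
two weak points, both noted in Ref.~\cite{maekawa}. The charges of two
unrelated fields must satisfy $h\sim z$, and a mismatch of one unit changes
$\mu$ by a factor $\lambda^{\pm2}$. Moreover, even for $h=z$, it depends on
$O(1)$ coefficients whether the desired vacuum is the global minimum.

The shift of heavy fields \cite{hall} has been used for the $\mu$ term in
many other settings \cite{hempfling,dls,kitano,hnp,jankowsky}. In these
models $\mu/m$ is a ratio of two Yukawa couplings, which is assumed to be
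of order one. With $U(1)_A$ this ratio is a power of $\lambda$, so the
assumption is again a matching of charges. It is automatic if the doublets
are pseudo-Goldstone partners of a GUT breaking field, as in the $SU(6)$
model of Ref.~\cite{pokorski}, but this is not available for a Higgs field
in the ${\bf 10}$ of $SO(10)$. The work closest to ours is that of Kolda,
Pokorski and Polonsky \cite{kolda}. They observed that if one singlet with a
tadpole couples to several pairs of fields, only the pair with the largest
coupling condenses in the global minimum (see also Ref.~\cite{dls}).
Flat directions of $U(1)_A$ models and their lifting by soft terms were
studied in Ref.~\cite{flat}.

In this paper we extend the observation of Ref.~\cite{kolda} to any number
of singlets with the most general superpotential allowed by $U(1)_A$, and
use it to remove both weak points. We show that the global minimum is given
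by a counting rule for the charges. The rule bounds $\mu$ from above, and
the SUSY zeros bound it from below. No equality among charges and no
R-symmetry is required.

We use the framework of Ref.~\cite{maekawa}: global SUSY at tree level, a
minimal K\"ahler potential, a Fayet-Iliopoulos term $\lambda^2$ in units of
the cutoff, and soft terms treated to lowest order. We keep the
Froggatt-Nielsen field $\Phi$, with charge $-1$, as a dynamical variable.
There are singlets $S_a$ with positive integer charges $s_a$, and fields
$Z_j$ with negative charges $-q_j$, where $r_j\equiv2q_j\geq3$ is an
integer. The new ingredient is that each singlet $Z_j$ is odd under a parity
of its own, so that it appears only through $Z_j^2$. The Higgs doublets have
the same property by gauge invariance. We therefore count $H$ as one of the
$Z_j$, with
\begin{equation}
r_H=-2h\equiv n .
\end{equation}
Here $H$ is the $D$-flat direction $H_u=H_d=H/\sqrt2$, and $m_H^2$ is the
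average of the two soft masses squared.

The most general superpotential and soft terms are
\begin{eqnarray}
W&=&\sum_aS_af_a+O(S^2),\\
V_{SB}&=&\sum_Xm_X^2|X|^2
 +\Big(\sum_aS_a\Phi^{s_a}\Delta_a(u)+O(S^2)+{\rm h.c.}\Big),
\end{eqnarray}
where $f_a=\Phi^{s_a}g_a(u)$, $u_j=Z_j^2/\Phi^{r_j}$ and
\begin{equation}
g_a=\sum_{\alpha\cdot r\leq s_a}c_{a\alpha}u^\alpha,\qquad
\Delta_a=\sum_{\alpha\cdot r\leq s_a}A_{a\alpha}c_{a\alpha}u^\alpha .
\label{g}
\end{equation}
The sums run over all monomials $u^\alpha=\prod_ju_j^{\alpha_j}$ allowed by
the SUSY zeros. The $c_{a\alpha}$ and the ratios of soft parameters to $m$
are held fixed as $\lambda$ becomes small. They are taken to be generic,
which means outside a set of measure zero. Writing $y_j=|Z_j|^2$, the SUSY
vacua which respect the SUSY zeros are
\begin{equation}
S_a=0,\qquad f_a=0,\qquad |\Phi|^2+\sum_jq_jy_j=\lambda^2 .
\label{flat}
\end{equation}
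By the global minimum we mean the lowest point of the potential of order
$m^2$ on this whole space. The space includes points with large $H$ and
points with $\Phi=0$, namely the competing vacua b) and c) of
Ref.~\cite{maekawa}.

The idea is seen most easily with a single $S$, for which
$W\sim S(\lambda^s+\sum_j\lambda^{s-r_j}Z_j^2)$. Any $Z_j$ with $r_j\leq s$
can cancel the tadpole, at a cost $m^2\lambda^{r_j}$ in energy. The vacuum
uses the cheapest one, whose $r_j$ we call $r$. Then
$\VEV{S}\sim\lambda^{r-s}m$, and the other fields obtain masses
$\lambda^{r-r_j}m$, all below $m$. With many $S_a$ there are condensates of
many sizes, and one with $r\ll n$ threatens to give
$\mu\sim\lambda^{r-n}m\gg m$. However, an $S_a$ with $s_a<n$ cannot couple to
$H^2$. An $S_a$ with $s_a\geq n$ does not use such a condensate, because $H$
itself would be cheaper. If $H$ does not condense, it therefore feels only
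the condensates with $r>n$, and the nearest of them determines $\mu$.

To state the result, go through the integers $k$ from the largest charge
downwards, keeping a list. At each $k$, first add to the list all $S_a$ with
$s_a=k$. Then let each $Z_j$ with $r_j=k$ remove one entry, if there is one.
We call a field which removes an entry {\it selected}. We assume that the
list is empty at the end; otherwise some of the equations $g_a=0$ are
overdetermined. We also assume that fields with equal $r_j$ are either all
selected or all unselected, as is automatic for distinct $r_j$. The length
of the list just after the additions at $k$ obeys
$Q(k)=\#\{s_a=k\}+\max(Q(k+1)-\#\{r_j=k+1\},0)$. Iterating this relation, we
see that $H$ is unselected if and only if
\begin{equation}
\#\{a:\ n\leq s_a\leq l\}\ \leq\ \#\{j:\ n<r_j\leq l\}
\qquad\mbox{for all }l\geq n .
\label{count}
\end{equation}

For the soft terms we assume that
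\begin{equation}
\tilde m_j^2\equiv m_j^2-q_jm_\Phi^2>C_0^2m_A^2\quad\mbox{for all }j,
\qquad m_A\equiv\max|A_{a\alpha}| .
\label{soft}
\end{equation}
The constant $C_0$, fixed below, depends on the charges and on the
$c_{a\alpha}$, but not on $\lambda$. The condition can be made explicit for
{\it additive} $A$ terms, where the $A$ of each monomial is a constant plus
one number $a_X$ for each field $X$ in it. Such terms arise when SUSY
breaking enters through the kinetic terms. By $U(1)_A$ invariance we may set
$a_\Phi=0$, and (\ref{soft}) can then be replaced by
\begin{equation}
\tilde m_j^2>|a_j|^2>0 .
\label{soft2}
\end{equation}

Under these assumptions we prove the following for sufficiently small
$\lambda$.
\begin{itemize}
\item[(I)] In the global minimum $|\Phi|\simeq\lambda$, every selected field
has $|Z_j|\sim\lambda^{q_j}$, and every unselected field vanishes.
\item[(II)] Let $Z_j$ be unselected, and suppose that some $s_a\geq r_j$. Let
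$s_+$ be the smallest such charge, and $r_*$ the smallest $r$ above $r_j$
among the selected fields. Then $Z_j$ obtains the mass terms
$W=\frac12\mu_jZ_j^2$ and $V=\frac12B_j\mu_jZ_j^2+{\rm h.c.}$, with
\begin{equation}
|\mu_j|\sim\lambda^{\epsilon_j}m,\qquad |B_j|\lesssim m,\qquad
1\leq\epsilon_j=r_*-r_j\leq s_+-r_j .
\label{main}
\end{equation}
\end{itemize}
Thus a model which violates (\ref{count}) breaks the electroweak symmetry at
the scale $\lambda^{-h}$ and is excluded. In every other model
$\lambda^{s_++2h}m\lesssim|\mu|\lesssim\lambda m$.

We begin the proof with the potential of order $m^2$. Let $\phi_i$ stand for
$\Phi$ and the $Z_j$. For $S_a=O(m)$, the $S$-dependent terms of this order
are $\sum_i|W_i|^2+(\sum_aS_a\Phi^{s_a}\Delta_a+{\rm h.c.})$, where
$W_i=\sum_aS_a\partial f_a/\partial\phi_i$. If $F_i$ is any solution of
\begin{equation}
\sum_iF_i\frac{\partial f_a}{\partial\phi_i}=\Phi^{s_a}\Delta_a ,
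\label{F}
\end{equation}
they equal $\sum_i|W_i+F_i^*|^2-\sum_i|F_i|^2$. For the solution with the
smallest norm, $F^*$ is a linear combination of the gradients of the $f_a$.
The $S_a$ can then be chosen so that
\begin{equation}
W_i=-F_i^* .
\label{WF}
\end{equation}
Hence the potential on the space (\ref{flat}) is
\begin{equation}
V=\sum_im_i^2|\phi_i|^2-\min_F\sum_i|F_i|^2 .
\label{V}
\end{equation}
The $O(S^2)$ terms of $W$ add $O(m)$ to $\partial W/\partial S_a$. At the
minima found below, the gradients of the $f_a$ are independent. This addition
is then cancelled by an $O(m)$ shift of the heavy fields, which changes $V$
only at order $m^3$.

Any trial solution of (\ref{F}) gives a lower bound on $V$. We take
$F_\Phi=\sigma\Phi$ and $F_j=(\eta_j+q_j\sigma)Z_j$. The parameter $\sigma$
drops out of (\ref{F}) by gauge invariance, and for $\Phi\neq0$ we are left
with
\begin{equation}
2\sum_j\eta_ju_j\frac{\partial g_a}{\partial u_j}=\Delta_a .
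\label{eta}
\end{equation}
Eliminating $|\Phi|^2$ by $D$-flatness, we obtain
\begin{equation}
V\geq(m_\Phi^2-|\sigma|^2)\lambda^2+\sum_jw_jy_j,\qquad
w_j=\tilde m_j^2+q_j|\sigma|^2-|\eta_j+q_j\sigma|^2 .
\label{bound}
\end{equation}
For additive $A$ terms, $\eta_j=a_j$ is a solution everywhere.

To control general $A$ terms and the nonlinear terms in (\ref{g}), we need
two facts about generic polynomials. They are forms of Khovanskii's
non-degeneracy theorem \cite{khovanskii}, and we include the argument. Let
$p_1,\dots,p_N$ be polynomials in $v_1,\dots,v_d$, each with a prescribed
finite set of monomials. Let $\|v\|_a$ be the largest modulus of a monomial
of $p_a$. For generic coefficients the following hold, uniformly in a
neighborhood of those coefficients.
\begin{itemize}
\item[(i)] At every common zero, the equations
$\sum_j\eta_jv_j\partial p_a/\partial v_j=t_a$ with $|t_a|\leq\|v\|_a$ have a
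solution $\eta$ bounded by a constant.
\item[(ii)] Suppose that $d=N$ and that each $p_a$ contains the monomials $1$
and $v_a$. Then the common zeros form a non-empty finite set, have no
vanishing component, have invertible Jacobian, and are holomorphic functions
of the coefficients.
\end{itemize}

For (i) it is enough to treat points with all $v_j\neq0$. Indeed, setting
some variables to zero gives one of finitely many systems of the same kind,
and $t_a=0$ if no monomial of $p_a$ survives. Map the torus
$({\mathbb C}^*)^d$ into a product of $N$ projective spaces, using the
monomials of $p_a$ as coordinates of the $a$-th factor. The closure $Y$ of
the image is compact. It consists of the image and finitely many torus orbits
of lower dimension \cite{gkz}. At each point of $Y$, $p_a$ is a non-zero
linear form in its own coefficients. By Sard's theorem, for generic
coefficients the equations $p_a=0$ therefore have rank $N$ on each orbit, at
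each of their zeros. The tangent space of an orbit is spanned by the vector
fields $v_j\partial/\partial v_j$. So the $N$-th singular value of the matrix
$\|v\|_a^{-1}v_j\partial p_a/\partial v_j$, which extends continuously to $Y$,
is positive on the compact set of zeros. It is thus bounded below there, also
for nearby coefficients. This proves (i).

In case (ii) the torus is embedded in $Y$, and points with a vanishing
component map to the lower orbits. These have dimension less than $N$, so
they contain no zeros. The zeros are therefore non-degenerate points of the
torus. By compactness they are finite in number, and all zeros for nearby
coefficients are obtained from them by the implicit function theorem.
Finally, the coefficients for which a zero exists on the projective variety
$Y$ form a closed algebraic set. This set contains a neighborhood of the
system $v_a=1$, so it is the whole space. This proves (ii).

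We apply these facts as follows. Each stretch of the scan, from an addition
to the empty list until the list is empty again, defines a {\it block}. A
block has equally many $S_a$ and selected fields, paired so that
$r\leq s_a$, and no unselected field has its $r$ within the stretch. By the
SUSY zeros, the equations $g_a=0$ of a block contain only its own fields and
fields with smaller $r$. Set all unselected fields to zero, and solve the
blocks in order of increasing charge. Inserting the values of the lower
fields only translates the coefficients of the remaining monomials in the
higher equations, so these stay generic. By (ii), each partial solution
extends to the next block in a finite, non-zero number of ways. We call the
resulting solutions $u^0$ the {\it candidates}. They do not depend on
$\lambda$. From now on the index $b$ refers to selected fields.

At a candidate, $|\Phi|=\lambda(1+O(\lambda))$ and $y^0_b\sim\lambda^{r_b}$,
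because $r_b\geq3$. Eq.~(\ref{eta}) fixes $\eta_b=\eta_b^0$ uniquely. The $F_j$
of the unselected fields do not appear in (\ref{F}), so they vanish for the
solution of smallest norm. Hence (\ref{bound}) is an equality for
\begin{equation}
\sigma=\sigma^0=-\frac{\sum_bq_b\eta_b^0y_b^0}{|\Phi|^2+\sum_bq_b^2y_b^0}
=O(\lambda m),
\end{equation}
and the energy of a candidate is $V^0=m_\Phi^2\lambda^2+O(\lambda^3m^2)$.

We now show that every other point of (\ref{flat}) lies above some candidate.
Below, $c$ and $C$ denote positive constants independent of $\lambda$. Every
trial solution will satisfy $|\eta_j|\leq C_0m_A$, and this defines $C_0$. For
additive $A$ terms we use $\eta_j=a_j$ instead. In either case
$w_j\geq cm^2$ for $\sigma=O(\lambda m)$ and small $\lambda$. There are two
cases, a) $|\Phi|<\lambda/2$ and b) $|\Phi|\geq\lambda/2$.

In case a), apply (i) to the $f_a$ as polynomials in the $\phi_i$. This gives a
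solution of (\ref{F}) with $|F_i|\leq Cm_A|\phi_i|$, also at $\Phi=0$.
Subtracting a multiple of the gauge direction, we can take $\sigma=0$. Since
$\sum_jq_jy_j>3\lambda^2/4$, eq.~(\ref{bound}) gives
$V\geq m_\Phi^2\lambda^2+cm^2\lambda^2>V^0$.

In case b), fix a small number $\delta>0$, independent of $\lambda$. Let
$\hat r$ be the smallest $r_j$ of an unselected field with $|u_j|\geq\delta$,
and put $\hat r=\infty$ if there is none. Call a field or an equation
{\it lower} if its $r_j$ or $s_a$ is less than $\hat r$, and {\it upper}
otherwise. The lower equations make up complete blocks. In them the
unselected fields are small perturbations of the coefficients. Solve the lower
equations (\ref{eta}) for the $\eta_b$, with $\eta_j=0$ for the unselected lower
fields. If $\delta$ is small enough, (ii) applied block by block gives a
candidate $u^0$ such that, for every lower $b$,
\begin{equation}
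|u_b-u_b^0|+\frac{|\eta_b-\eta_b^0|}{m}
\leq C\sum_{j\ {\rm unselected},\ r_j<r_b}|u_j| .
\label{near}
\end{equation}
Regard the upper $g_a$ as polynomials in the upper fields. Their coefficients
are close to the generic values which they take for $u^0$. After the lower
terms of (\ref{eta}) are moved to the right-hand side, that side contains the
same monomials with coefficients of order $m_A$. So (i) provides upper
$\eta_j$ of order $m_A$, however large the upper fields are.

Let $R$ be the sum of the $y_j$ over all upper fields and all unselected lower
fields. Since $\lambda/2\leq|\Phi|\leq\lambda$, we have
$c\lambda^{r_j}|u_j|\leq y_j\leq\lambda^{r_j}|u_j|$. The charges $r_j$ are
integers, so (\ref{near}) gives
\begin{equation}
\lambda^{r_b}\Big(|u_b-u_b^0|+\frac{|\eta_b-\eta_b^0|}{m}\Big)\leq C\lambda R
\qquad(b\ {\rm lower}).
\label{e1}
\end{equation}
If $\hat r$ is finite, then $R\geq c\lambda^{\hat r}$, while every selected upper
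field has $r_b\geq\hat r+1$. Therefore
\begin{equation}
\sum_{b\ {\rm upper}}y_b^0\leq C\lambda R .
\label{e2}
\end{equation}
It remains to estimate $E=\sum_{b\ {\rm lower}}|y_b-y_b^0|$. By $D$-flatness
and (\ref{e2}), $|\Phi|^2$ differs from its value at the candidate by at most
$C(E+R)$. From $y_b=|\Phi|^{r_b}|u_b|$, $r_b\geq3$ and (\ref{e1}), we find
$E\leq C\lambda(E+R)$. Hence
\begin{equation}
E\leq C\lambda R .
\label{e3}
\end{equation}
Now use (\ref{bound}) with $\sigma=\sigma^0$, and subtract the equality which
holds at $u^0$. The fields counted in $R$ contribute at least $cm^2R$. All
other terms are bounded by (\ref{e1}), (\ref{e2}) and (\ref{e3}), so
\begin{equation}
V-V^0\geq(c-C\lambda)m^2R .
\end{equation}
For small $\lambda$ this is positive unless $R=0$, in which case the point is
itself a candidate. The global minimum is therefore one of the finitely many
candidates, which proves (I). All candidates have the same set of condensed
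fields, so we need not know which of them is lowest.

Next we compute the masses at a candidate. Near it, the equations $g_a=0$
determine the $u_b$ as holomorphic functions of the unselected $u_j$. Define
$\kappa_{bj}=\partial\ln u_b/\partial u_j$ and
$\hat\eta_b=\eta_b^0+q_b\sigma^0$. Differentiating $g_a=0$, and multiplying
(\ref{WF}) by $Z_b$, we have
\begin{equation}
\frac{\partial g_a}{\partial u_j}
=-\sum_bu_b\frac{\partial g_a}{\partial u_b}\kappa_{bj},\qquad
2\sum_aS_a\Phi^{s_a}u_b\frac{\partial g_a}{\partial u_b}=-y_b\hat\eta_b^* .
\label{two}
\end{equation}
The SUSY mass is then
\begin{equation}
\mu_j=2\Phi^{-r_j}\sum_aS_a\Phi^{s_a}\frac{\partial g_a}{\partial u_j}
=\Phi^{-r_j}\sum_by_b\,\hat\eta_b^*\,\kappa_{bj} .
\label{mu}
\end{equation}
The term $Z_j^2$ in the potential is the holomorphic first variation of
(\ref{V}) in $u_j$ at $F_j=0$, because varying $F_j$ only adds
$|\mu_jZ_j|^2$. The variation of $\sigma$ drops out by stationarity. We have
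$\delta y_b=y_b(q_b\,\delta\ln|\Phi|^2+{\rm Re}\,\kappa_{bj}u_j)$, and
$D$-flatness fixes $\delta\ln|\Phi|^2$. This gives
\begin{equation}
B_j\mu_j=\Phi^{-r_j}\sum_by_b\Big[(m_b^2-q_bD-|\hat\eta_b|^2)\kappa_{bj}
-2\hat\eta_b^*\frac{\partial\eta_b}{\partial u_j}\Big],
\label{Bmu}
\end{equation}
where $\eta_b(u)$ solves (\ref{eta}) with $\eta_j=-q_j\sigma^0$, and
\begin{equation}
D=\frac{(m_\Phi^2-|\sigma^0|^2)|\Phi|^2+\sum_bq_b(m_b^2-|\hat\eta_b|^2)y_b}
{|\Phi|^2+\sum_bq_b^2y_b}=m_\Phi^2+O(\lambda m^2).
\end{equation}
As a check, for one $S$ and one condensate with $\Phi$ frozen
($\sigma^0=D=0$), these formulas reduce to eqs.~(5) and (6) of
Ref.~\cite{hnp}.

The blocks below $r_j$ do not contain $u_j$. Hence only $r_b\geq r_*$
contribute to (\ref{mu}) and (\ref{Bmu}), and
$\mu_j=O(\lambda^{r_*-r_j}m)$, $B_j\mu_j=O(\lambda^{r_*-r_j}m^2)$. The leading
term of $\mu_j$ does not vanish, for two reasons. First, $\eta_b^0\neq0$. It
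equals $a_b$ for additive $A$ terms, and in general the $A$ terms of the
tadpoles enter $\eta^0$ through an invertible matrix. Second, the monomial
$u_j$ appears in every equation of the block containing $r_*$. Its
coefficients do not affect $u^0$ or $\eta^0$, and by (\ref{two}) they enter the
$\kappa_{bj}$ of that block through an invertible matrix. So these
$\kappa_{bj}$ are generic. Finally, the singlet with charge $s_+$ is removed
from the list before $k=r_j$ is reached, which shows $r_j<r_*\leq s_+$. This
completes the proof of (II).

For additive $A$ terms and a single field $b$ with $r_b=r_*$, we have
$\partial\eta_b/\partial u_H=-a_H\kappa_{bH}+O(\lambda m)$. The Higgs mixing
parameter is then
\begin{equation}
B=2a_H+\frac{\tilde m_b^2-|a_b|^2}{a_b^*}+O(\lambda m).
\end{equation}
At leading order it contains none of the $O(1)$ coefficients, and it is real
if the $a_j$ are real.

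We give two examples. Take four $S_a$ and four singlets $Z_j$ with
\begin{equation}
s_a=7,9,11,13,\qquad r_j=7,9,11,13 .
\label{ex}
\end{equation}
For each of $h=-3,-4,-5,-6$, all the singlets are heavy, the global minimum has
$H=0$, and $\mu\sim\lambda m$. Over the same range, eq.~(\ref{old}) with a fixed
$z$ varies by a factor $\lambda^{-6}\sim10^4$. The charges need not be so
regular. For $s_a=8,14,15,19$ and $r_j=7,10,13,15,17,18$, the rule gives
$\mu/m\sim\lambda,\lambda^3,\lambda$ for $h=-3,-5,-6$, and it excludes $h=-4$.

Either set can be added to the $SO(10)$ model in Table~I of Ref.~\cite{gut2},
which has $h=-6$. In that model, every invariant operator of the Higgs sector
which is linear in a positively charged field has total charge at most $5$.
A factor $Z_j^2$ with $r_j\geq6$ therefore cannot enter the $F$-flatness
conditions which fix the GUT VEVs, and the Dimopoulos-Wilczek vacuum is kept.
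These VEVs in turn only redefine the $c_{a\alpha}$. We do not compare here the
energies of different patterns of GUT breaking.

One may suspect that the condition $h\sim z$ has only been hidden in the
choice of the singlets. To test this, we draw their charges at random.
For each integer $3\leq k\leq L$, let there be an $S$ with $s=k$ with
probability $p_S$. Independently, let there be a $Z$ with $r=k$ with
probability $p_Z>p_S$, except that $r=n$ is taken by the Higgs field.
Above $n$ the list is a simple queue \cite{lindley}. At each step it grows by
one with probability $p_S(1-p_Z)$ and, if it is not empty, shrinks by one with
probability $p_Z(1-p_S)$. Its stationary distribution is geometric, with ratio
$\rho=p_S(1-p_Z)/[p_Z(1-p_S)]<1$. Let $\pi_k$ be the probability that the list
is empty after the step $k$. Since it starts empty, $\pi_k\geq1-\rho$, and
$\pi_k\to1-\rho$ for large $L-k$.

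The Higgs field is unselected with $\epsilon_H>l$ if and only if the list is
empty after the step $n+l+1$ and there is no $S$ with $n\leq s\leq n+l$. This
event has probability $(1-p_S)^{l+1}\pi_{n+l+1}$. The case $l=0$ is the event
that $H$ is unselected. We thus obtain
\begin{eqnarray}
P(\VEV{H}=0)&\geq&1-\frac{p_S}{p_Z},\label{P1}\\
P(\epsilon_H=l\ |\ \VEV{H}=0)&\rightarrow&p_S(1-p_S)^{l-1}
\qquad(l\geq1),\label{P2}
\end{eqnarray}
the second for large $L-n$. We should also require that the list ends empty.
When $H$ is unselected this involves only the charges below $n$, so
(\ref{P2}) is unchanged. It can only raise the probability (\ref{P1}), because
an empty list at $n$ is the most favorable start for the rest of the scan.
Neither right-hand side depends on $h$. For $p_S=1/2$ and $p_Z=3/4$, at least a
third of the models have $\VEV{H}=0$, and three quarters of those have
$\mu/m\sim\lambda$ or $\lambda^2$. A higgsino somewhat lighter than the
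scalars, as favored by naturalness after the LHC \cite{bae}, is thus the
typical outcome.

Statement (II) holds for all unselected fields at once. Several mass terms
with different negative charges can therefore be induced near the SUSY
breaking scale by the same singlets. This is not possible with
eq.~(\ref{old}), where one $Z$ suits only one value of the charge. The parities
are important here. Without them, take $s_a=-z_a=k$ for each $k$, in analogy
with (\ref{ex}). The largest VEV which responds to $H^2$ then has
$y\sim\lambda^{2n}$ instead of $\lambda^n$, and the argument leading to
(\ref{mu}) returns only the Giudice-Masiero size $\lambda^nm$.

The result has the following limitations. The singlet spectrum must not have a
large gap above $n$. We have not treated a tie in which only some of the
fields with equal charge are selected; the choice then involves the $O(1)$
coefficients, as it does for $h=z$ in Ref.~\cite{maekawa}. The statements are
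asymptotic in $\lambda$, so at $\lambda\sim0.2$ accidental factors of order
$1/\lambda$ can interchange neighboring charges. The soft terms must be present
at the scale of the heavy singlets. We have not studied loop corrections, or
the cosmology of the parities and of any unselected singlets. Finally, the
condition $\tilde m_j^2>0$ excludes $m_\Phi^2=m_j^2>0$. Such a condition is
already needed in the model of Ref.~\cite{maekawa}. There the vacuum with
$\Phi=0$ has energy at most $m_Z^2\lambda^2/|z|$, while the desired one has
about $m_\Phi^2\lambda^2$. Hence the desired vacuum can be global only if
$m_Z^2\gtrsim|z|m_\Phi^2$.

To summarize, we have determined the global minimum for an arbitrary number of
singlets with SUSY zeros, when the negatively charged ones appear through their
squares. The matching $h\sim z$ is replaced by the inequalities (\ref{count}),
which say only that the Higgs field does not condense at a high scale. Whenever
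they hold, the desired vacuum is the global minimum and $\mu$ lies below the
SUSY breaking scale. Its suppression is limited by the spacing of the singlet
charges, and does not grow with the Higgs charge.

\end{document}
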